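# Near-threshold Isospin Violation in the Pion Form Factor at Two Loops in Chiral Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the isoscalar, isospin-violating part of the pion electromagnetic form factor at next-to-next-to-leading order in three-flavour Chiral Perturbation Theory, for arbitrary $m_u$, $m_d$ and $m_s$. The result consists of products of one-loop functions and a single type of convergent integral. It also gives the neutral kaon form factor with $m_u\neq m_d$. Only one coupling of order $p^6$ appears, and we eliminate it in favour of the $K^0$ charge radius. With the dispersive value of that radius, the isoscalar term at threshold is $(0.8\pm0.2\pm0.4)\times10^{-4}$, compared with $0.6\times10^{-4}$ at one loop.

Keywords: pion form factor, neutral kaon form factor, chiral perturbation theory, isospin violation.

## 1 Introduction

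Chiral Perturbation Theory (ChPT) describes QCD at low energies through an expansion in momenta and light quark masses [1]. The difference $m_u-m_d$ enters through the mass matrix, so its effects can be computed order by order without a model.

In the pion form factor $F_\pi(q^2)$, the effect linear in $m_u-m_d$ comes from the isoscalar part of the electromagnetic current. O'Connell, Maltman, Thomas and Williams [2] computed it at one loop and found it to be of order $10^{-4}$ at threshold. No low-energy constant (LEC) contributes at that order, so the vector mesons leave no trace in their result. They warned that the next order might therefore be important, and proposed a two-loop calculation.

The pion and kaon electromagnetic form factors have since been obtained at two loops by Post and Schilcher [3] and by Bijnens and Talavera [4], but only for $m_u=m_d$, where the isoscalar pion form factor vanishes. Two-loop isospin breaking is known for the $K\pi$ form factors [5] and for the vector current correlator [6]. Sanchez-Puertas, Ruiz Arriola and Broniowski [7] identified the $O(p^6)$ counterterm in the closely related baryonic form factor of the pion, and estimated that form factor from models and data. A Bethe–Salpeter calculation is given in Ref. [8]. To our knowledge the $O(p^6)$ loops have not been computed.

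Here we carry out the complete $O(p^6)$ calculation, without expanding in $m_u-m_d$. As in Ref. [2], we work in QCD and do not include virtual photons. The result is Eq. (13), and the details are given in the appendices.

## 2 ChPT in a background field

We use the Lagrangians ${\cal L}_2$ and ${\cal L}_4$ of Ref. [1] and ${\cal L}_6$ of Ref. [9]. Label the three flavours $1,2,3$ in any order, and let $\chi=2B_0\,{\rm diag}(m_1,m_2,m_3)$. The meson $q_a\bar q_b$ has mass $M_{ab}$, with $M_{ab}^2=B_0(m_a+m_b)$ at lowest order. We write

$$t=q^2,\qquad M=M_{12},\qquad \delta=M_{23}^2-M_{13}^2,\qquad N=16\pi^2,\qquad \bar x=1-x .$$

The diagonal entries of a meson matrix $\xi$ are $\xi_{aa}=\sum_n c_{an}\xi_n$, where $n=\pi^0,\eta$ runs over the lowest-order mass eigenstates. Orthonormality and the mass matrix give

$$\sum_a c_{an}=0,\qquad \sum_n c_{an}c_{bn}=\delta_{ab}-\tfrac13,\qquad \sum_n M_n^2\,(c_{2n}^2-c_{1n}^2)=\tfrac23\,\delta. \tag{1}$$

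Let $E_{ab}$ be the matrix units. For the meson $q_1\bar q_2$ we define

$$\langle p'|\,\bar q\gamma^\mu(E_{33}-\tfrac13)q\,|p\rangle=(p+p')^\mu\,G(t;m_1,m_2,m_3). \tag{2}$$

The meson is neutral under this current, so $G(0)=0$. Charge conjugation makes $G$ odd under $m_1\leftrightarrow m_2$.

The quark charge matrix is $E_{uu}-\frac13$, and its isoscalar part is $-\frac12(E_{ss}-\frac13)$. The isoscalar term $F_\pi^0$ in $F_\pi$ and the neutral kaon form factor are therefore values of one function:

$$F^0_\pi(t)=-\tfrac12\,G(t;m_u,m_d,m_s),\qquad F_{K^0}(t)=G(t;m_d,m_s,m_u). \tag{3}$$

These identities are exact in QCD. The form factor of Ref. [2] is $F^8_\pi=\sqrt3\,F_\pi^0$. The isovector part of $F_\pi$ is even in $m_u-m_d$, so to first order it is given by Ref. [4].

To compute $G$ we use the background field method, in the form given in Ref. [9]:

$$U=u\,e^{i\sqrt2\,\xi/F}\,u,\qquad u=e^{i\Phi/\sqrt2F},\qquad \Phi=\phi E_{12}+\phi^*E_{21}.$$

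The vector source is $v_\mu=a_\mu(E_{33}-\frac13)$, with $\partial\cdot a=0$. The generating functional does not depend on the choice of background. Choosing the background so that $\xi$ has zero expectation value shows that the one-particle irreducible vacuum graphs form an effective action. Thus $G$ is the coefficient of $a\cdot j$ in that action, multiplied by the residue $Z$ of the $\phi$ propagator, where

$$j_\mu=i(\phi^*\partial_\mu\phi-\phi\,\partial_\mu\phi^*).$$

We set $F=1$ in intermediate steps. For on-shell $\phi$ the vertices we need are (Appendix A)

$$\tfrac12\langle\nabla_\mu\xi\nabla^\mu\xi-\chi\xi^2\rangle+\langle\partial_\mu\Phi\,\xi\,\nabla^\mu\xi\,\xi\rangle+\tfrac1{12}\langle[\xi,\nabla_\mu\xi][\xi,\nabla^\mu\xi]+\chi\xi^4\rangle+{\cal L}_s . \tag{4}$$

Here $\langle\ \rangle$ is the flavour trace, and

$$\nabla\xi_{ab}=(\partial-iV_{ab})\,\xi_{ab},\qquad V_{ab}=V_a-V_b,\qquad (V_1,V_2,V_3)=(-j/4,\ j/4,\ a). \tag{5}$$

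The terms in ${\cal L}_s$ are bilinear in $\phi,\phi^*$ and multiply gauge-invariant scalar operators built from $\xi$. A scalar has no linear response to a transverse vector field, so ${\cal L}_s$ affects only the $\phi$ propagator.

## 3 The one-loop treatment of $F_\pi(q^2)$

In $d=4-2\epsilon$ dimensions define

$$A(x)=\int\!\frac{d^dk}{i(2\pi)^d}\frac1{x-k^2},\qquad h_{ab}(t)=\frac12\int_0^1\!d\alpha\,\big\{A(M_{ab}^2-\alpha\bar\alpha t)-A(M_{ab}^2)\big\}. \tag{6}$$

We write $A_{ab}=A(M_{ab}^2)$ and $A_n=A(M_n^2)$. After the usual ChPT subtraction, $A(x)=x\ln(x/\mu^2)/N$.

The vacuum polarisation of the charged fields $\xi_{ab}$ gives the effective Lagrangian $-2\sum_{a<b}h_{ab}V_{ab}^2$. Inserting Eq. (5), we find

$$G=\frac{H}{F^2},\qquad H=h_{23}-h_{13}. \tag{7}$$

For the pion this is

$$F_\pi^0=\frac{t}{384\pi^2F^2}\ln\frac{M_{K^0}^2}{M_{K^+}^2}+\frac{t^2}{3840\pi^2F^2}\left(\frac1{M_{K^+}^2}-\frac1{M_{K^0}^2}\right)+\dots,$$

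in agreement with Ref. [2]. For the $K^0$, Eq. (7) is the result of Ref. [1].

## 4 The $(m_u-m_d)$ contribution at two loops

There are five kinds of contribution at $O(p^6)$. The second and third are derived in Appendix A and the fifth in Appendix B.

(a) *Renormalisation of the one-loop graph.* Tadpole and ${\cal L}_4$ insertions replace the masses in $H$ by the physical ones. The factor $Z$ replaces $1/F^2$ by $1/F_{12}^2$, where $F_{12}$ is the decay constant of the external meson.

(b) *The figure-eight graph.* The part in which both loops respond to the field $V$ gives

$$2H\,(h_{12}+h_{13}+h_{23}). \tag{8}$$

This part has the structure of the two-loop vector correlator [6].

(c) *The remaining loops with an ${\cal L}_4$ vertex.* They give

$$H\,\{8M^2L_5+2t(L_9-2L_3)\}-2tL_3\,(A_{23}-A_{13}). \tag{9}$$

(d) *The ${\cal L}_6$ tree graph.* It is a homogeneous quadratic in $t$ and the quark masses, vanishes at $t=0$, and is odd under $1\leftrightarrow2$. It is therefore a multiple of $t\delta$. The coefficient can be read from the $K^0$ result in Eq. (3.25) of Ref. [4]:

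$$-\tfrac83\,t\,\delta\,C,\qquad C=2C_{63}-C_{65}.$$

(e) *The sunset graph*, built from two cubic vertices.

To state the finite part of (e), consider three lines with squared masses $\sigma_i$ and couplings $g_i$. Let $z_i\ge0$ with $\sum z_i=1$, and $d^2z=dz_1dz_2$. Put

$$\bar g=\sum z_ig_i,\qquad \overline{g^2}=\sum z_ig_i^2,\qquad e=g_1-\bar g,$$

$$w_M=\tfrac12\overline{g^2}+g_1\bar g-\tfrac32\bar g^2,\qquad w_t=\tfrac14\big(g_1^2-2g_1\bar g+2\bar g^2-\overline{g^2}\big),$$

$$W=M^2w_M+t\,w_t,\qquad R=(\bar gM^2+\tfrac12\alpha te)(\bar gM^2+\tfrac12\bar\alpha te).$$

With $\Delta_1=\sigma_1-\alpha\bar\alpha t$, $\Delta_2=\sigma_2$, $\Delta_3=\sigma_3$ and $p_\alpha^2=M^2-\alpha\bar\alpha t$, define

$$D=\sum_i\frac{\Delta_i}{z_i}-p_\alpha^2,\qquad \Lambda=\sum_i\frac{\Delta_i}{z_i}\ln\frac{z_iD}{\Delta_i},$$

$$\bar I(\sigma_1,\sigma_2,\sigma_3;g_1,g_2,g_3)=-\int_0^1\!d\alpha\!\int\! d^2z\,\big\{W\Lambda+(R-p_\alpha^2W)\ln D\big\}. \tag{10}$$

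This integral converges, and above threshold it is taken at $t+i0$. It enters through the sum

$$\begin{aligned}\bar S(t)={}&\sum_n\bar I(M_{23}^2,M_{13}^2,M_n^2;c_{2n},c_{1n},c_{3n})\\&+\bar I(M_{23}^2,M_{23}^2,M^2;0,1,0)-\bar I(M_{23}^2,M_{23}^2,M^2;1,0,0)-(1\leftrightarrow2),\end{aligned} \tag{11}$$

where $(1\leftrightarrow2)$ exchanges the flavour labels in all three terms. The unit of mass in $\ln D$ drops out of the sum. Finally, for any function $f$ let

$$[f]=\frac12\int_0^1d\alpha\,\big\{f(M_{23}^2-\alpha\bar\alpha t)-f(M_{23}^2)\big\}-(1\leftrightarrow2). \tag{12}$$

All non-local divergences cancel between (b), (c) and (e). With $A$ and $h$ now denoting the subtracted functions, **the two-loop form factor for arbitrary quark masses is**

$$\boxed{\begin{aligned}G(t)=\frac{H}{F_{12}^2}+\frac1{F^4}\Big\{&H\big(2h_{12}+2h_{13}+2h_{23}+8M^2L_5^r+2t(L_9^r-2L_3^r)\big)\\&-2tL_3^r(A_{23}-A_{13})-\tfrac83\,t\,\delta\,C^r+\frac{T(t)}{N^2}\Big\}+O(p^8),\end{aligned}} \tag{13}$$

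where

$$\begin{aligned}T(t)={}&\Big(\frac t8-\frac{3M^2}4\Big)\Big[x\ln^2\frac{x}{\mu^2}\Big]+\Big(\frac t{24}+\frac{M^2}4\Big)\Big[x\ln\frac x{\mu^2}\Big]\\&+\frac{Nt}4\Big(A_{23}-A_{13}-\frac32\sum_n(c_{2n}^2-c_{1n}^2)A_n\Big)+\bar S(t)-\bar S(0).\end{aligned} \tag{14}$$

The first term of Eq. (13) uses the physical masses. Lowest-order masses may be used in the braces. The result is independent of $\mu$, with $\mu\,dC^r/d\mu=3L_3^r/2N$.

Setting $(1,2,3)=(d,s,u)$ and $m_u=m_d$ allows three comparisons with earlier work:

- Eq. (9) reproduces Eq. (3.22) of Ref. [4], once $1/F_K^2$ is re-expanded about $1/F_\pi^2$.
- Eq. (8) reproduces the product of bubbles in Eq. (22) of Ref. [3].
- The only divergence left for $C$ to absorb is $2t\delta L_3^r/(NF^4\epsilon)$, as in Eq. (62) of Ref. [3].

A check on the finite part is given in Appendix C.

For the pion, $\delta$ is the QCD part of $M_{K^0}^2-M_{K^+}^2$. Near threshold $T$ can be expanded in $M_\pi^2/M_K^2$ and $t/M_K^2$. To first order in $\delta$ its leading term is $T=\tau\,t\delta$, where (Appendix C)

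$$\tau=\frac14\Big(3-\ln\frac43-\frac3{\sqrt2}\,{\rm Cl}_2\big(\arccos\tfrac13\big)\Big)=0.1471 \tag{15}$$

and ${\rm Cl}_2$ is the Clausen function. In this approximation

$$\begin{aligned}F_\pi^0(t)={}&\frac{h_{K^+}-h_{K^0}}{2F_\pi^2}\Big\{1+\frac{2h_\pi+4h_K+8M_\pi^2L_5^r+2t(L_9^r-2L_3^r)}{F_\pi^2}\Big\}\\&+\frac{t\,\delta}{F_\pi^4}\Big\{\frac43C^r+\frac{L_3^r}N\Big(1+\ln\frac{M_K^2}{\mu^2}\Big)-\frac{\tau}{2N^2}\Big\}.\end{aligned} \tag{16}$$

The term $h_\pi$ supplies the two-pion cut, which is absent at one loop. The resulting phase is $t(1-4M_\pi^2/t)^{3/2}/96\pi F_\pi^2$, the lowest-order $P$-wave $\pi\pi$ phase shift, as Watson's theorem requires.

## 5 Discussion

The constant $C^r$ enters both form factors in Eq. (3) through the same term. Hence the combination

$$F_\pi^0(t)+\frac{t}{12}\,\frac{(M_{K^0}^2-M_{K^+}^2)_{\rm QCD}}{M_K^2-M_\pi^2}\,\langle r^2\rangle_{K^0} \tag{17}$$

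contains no $O(p^6)$ constant. Eq. (13) determines it from the meson masses, the decay constants and $L_3^r$, $L_5^r$, $L_9^r$.

For a numerical estimate we take $M_\pi=135$ MeV, $M_K=495$ MeV, $F=F_\pi=92.2$ MeV, $F_K=110$ MeV and $(M_{K^0}^2-M_{K^+}^2)_{\rm QCD}=6.2\times10^{-3}\ {\rm GeV}^2$. At $\mu=770$ MeV we use $10^3L_3^r=-3.07(20)$ and $10^3L_5^r=1.01(6)$ from Ref. [10], and $10^3L_9^r=5.93(43)$ from Ref. [4]. The terms of Eq. (13) then contribute as follows.

| Term | $\langle r^2\rangle_{K^0}$ (fm$^2$) | $10^5\,F_\pi^0(4M_\pi^2)$ |
|---|---|---|
| One loop | $-0.0265$ | $5.9$ |
| $O(p^6)$ terms multiplying $H$ | $-0.0088$ | $1.5$ |
| $L_3^r$ tadpole | $-0.0192$ | $-1.4$ |
| $T$ | $+0.0046$ | $-1.8$ |
| $C^r=10^{-5}$ | $-0.0196$ | $8.3$ |

The dispersive determination $\langle r^2\rangle_{K^0}=-0.060(4)\ {\rm fm}^2$ [11] gives $C^r=0.5(2)\times10^{-5}$ and

$$F_\pi^0(4M_\pi^2)=(0.8\pm0.2\pm0.4)\times10^{-4}. \tag{18}$$

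The Particle Data Group average, $-0.077(10)\ {\rm fm}^2$ [12], gives instead $C^r=1.4(5)\times10^{-5}$ and $(1.6\pm0.4\pm0.6)\times10^{-4}$.

The first error combines the input errors with an allowance of 50% of $\tau$ for the terms of $T$ dropped in Eq. (16). The second error represents $O(p^8)$ effects, which we take to be 30% of the $O(p^6)$ part of the $K^0$ radius. Both allowances are estimates and not bounds.

We can now answer the question raised in Ref. [2]. The $O(p^6)$ correction is comparable to the one-loop term and comes mainly from $C^r$. However, the $K^0$ radius limits this constant, and the isospin violation at threshold remains of order $10^{-4}$.

The slope of $F_\pi^0$ at $t=0$ is $0.9\times10^{-3}\ {\rm GeV}^{-2}$ or $1.9\times10^{-3}\ {\rm GeV}^{-2}$ for the two inputs. Both values lie below the $3.6\times10^{-3}\ {\rm GeV}^{-2}$ obtained in Ref. [7] by continuing a $\rho$–$\omega$ parametrisation down from the resonance region. At our order that slope would require $C^r\approx2.8\times10^{-5}$ and $\langle r^2\rangle_{K^0}\approx-0.105\ {\rm fm}^2$. The difference may come from the parametrisation, from electromagnetic effects in the data, or from large $O(p^8)$ terms. Since Eq. (13) holds for all quark masses, a lattice calculation of $G$ could test the last possibility directly.

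## Appendix A: Chiral Lagrangian expressions

Put $\Sigma=e^{i\sqrt2\xi}$, $u_\mu=i(u^\dagger\partial_\mu u-u\partial_\mu u^\dagger)$ and $\chi_\pm=u^\dagger\chi u^\dagger\pm u\chi u$. Since $v_\mu$ commutes with $u$,

$$\begin{aligned}{\cal L}_2={}&\tfrac14\langle\nabla\Sigma^\dagger\nabla\Sigma\rangle+\tfrac18\langle u_\mu u^\mu+u_\mu\Sigma^\dagger u^\mu\Sigma\rangle+\tfrac i4\langle u_\mu\{\Sigma^\dagger,\nabla^\mu\Sigma\}\rangle\\&+\tfrac14\langle\chi_+\cos\sqrt2\xi-i\chi_-\sin\sqrt2\xi\rangle .\end{aligned}$$

To the order needed, $u_\mu=-\sqrt2\,\partial_\mu\Phi$ and $\chi_-=-2\sqrt2\,iM^2\Phi$. The connection in $\nabla$ is $\frac14[\Phi,\partial\Phi]-iv$, which gives Eq. (5).

The terms cubic in $\xi$ are

$$-\tfrac13\langle\partial_\mu\Phi\,(\nabla^\mu(\xi^3)-3\xi\nabla^\mu\xi\,\xi)\rangle+\tfrac13M^2\langle\Phi\xi^3\rangle .$$

The two $\xi^3$ terms cancel after partial integration, because $\Box\Phi=-M^2\Phi$. The even terms complete Eq. (4), in agreement with Eqs. (3.8) and (3.9) of Ref. [9].

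Denote a contraction by $\langle\ \rangle_0$, and write $V_{ab}^{\mu\nu}$ for the field strength of $V_{ab}$. The terms linear in $V$ are

$$\langle\nabla^\mu\xi_{ab}\,\xi_{ba}\rangle_0=2ih_{ab}V_{ab}^\mu,\qquad\langle\nabla^\mu\xi_{ab}\nabla^\nu\xi_{ba}\rangle_0=-\tfrac i2(2h_{ab}+A_{ab})V_{ab}^{\mu\nu}. \tag{A1}$$

The first relation is the derivative of the one-loop action. The antisymmetric part of the second follows from the first and $[\nabla^\mu,\nabla^\nu]=-iV^{\mu\nu}$. Its symmetric part vanishes by charge conjugation.

**Contribution (a).** If one loop of the figure-eight graph is independent of $V$, it adds a kinetic term and a mass term to the other loop. The $V$-independent quadratic terms of ${\cal L}_4$ do the same. The kinetic term can be scaled away by gauge invariance, which leaves the shift to the physical mass.

Contracting ${\cal L}_s$ and adding the tree graphs gives

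$$Z^{-1}=1-\tfrac12\Big(2A_{12}+A_{13}+A_{23}+\sum_n(c_{1n}-c_{2n})^2A_n\Big)+8L_4\langle\chi\rangle+8L_5M^2 .$$

This is the one-loop value of $F_{12}^2/F^2$ [1].

**Contribution (b).** Let $Y=4\sum_a(\sum_{b\ne a}h_{ab}V_{ab})^2$. Using the first relation in Eq. (A1) for both loops gives $\langle\xi\nabla\xi\,\xi\nabla\xi\rangle\to-2Y$ and $\langle\xi\xi\nabla\xi\nabla\xi\rangle\to Y$. The quartic vertex therefore contributes $-Y/2$. The $a\cdot j$ term of this is

$$-h_{13}(2h_{12}+h_{13})+h_{23}(2h_{12}+h_{23})+h_{23}^2-h_{13}^2,$$

which equals Eq. (8).

**Contribution (c).** With $f_+^{\mu\nu}=2v^{\mu\nu}$, the fluctuations enter ${\cal L}_4$ through

$$u_\mu\to u_\mu-\sqrt2\nabla_\mu\xi-\tfrac14[\xi,[\xi,u_\mu]],\qquad f_+\to f_+-\tfrac14[\xi,[\xi,f_+]],$$

$$\chi_+\to\chi_+-\tfrac i{\sqrt2}\{\xi,\chi_-\}-\tfrac14\{\xi,\{\xi,\chi_+\}\}.$$

Apart from the insertions counted in (a), the $L_1$, $L_2$ and $L_4$ terms contain only neutral fields or symmetric bilinears of charged ones. The $L_6$, $L_7$ and $L_8$ terms have no derivatives, and the $L_{10}$ term is quadratic in $a$. None of these contributes.

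Four terms remain. We evaluate them with Eq. (A1) and the relations $-ia^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi^*=\frac t2\,a\cdot j$ and $a^{\mu\nu}j_{\mu\nu}=2t\,a\cdot j$, which hold up to total derivatives:

$$\begin{aligned}8L_3\langle\partial^\nu\Phi\,\partial^\mu\Phi\,\nabla_\mu\xi\nabla_\nu\xi\rangle&\to-2tL_3(2H+A_{23}-A_{13}),\\-4M^2L_5\langle\Phi\,\partial_\mu\Phi\,\nabla^\mu\xi\,\xi+\partial_\mu\Phi\,\Phi\,\xi\nabla^\mu\xi\rangle&\to8M^2L_5H,\\-2iL_9\langle f_+^{\mu\nu}\nabla_\mu\xi\nabla_\nu\xi\rangle&\to tL_9(2H+A_{23}-A_{13}),\\\tfrac i2L_9\langle[\xi,[\xi,f_+^{\mu\nu}]]\,\partial_\mu\Phi\,\partial_\nu\Phi\rangle&\to-tL_9(A_{23}-A_{13}).\end{aligned}$$

Their sum is Eq. (9).

## Appendix B: The sunset integrals

The part of the cubic vertex containing fields charged under $a$ is $\partial_\mu\phi\,O^\mu+{\rm h.c.}$, where

$$\begin{aligned}O^\mu={}&\xi_{21}\,(\xi_{23}\nabla^\mu\xi_{32}+\xi_{31}\nabla^\mu\xi_{13})\\&+\xi_{22}\,\xi_{31}\nabla^\mu\xi_{23}+\xi_{11}\,\xi_{23}\nabla^\mu\xi_{31}+\xi_{23}\,\xi_{31}\,\partial^\mu\xi_{33}.\end{aligned}$$

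In each channel the vertex is $p\cdot\sum_ig_ik_i$, where $k_i$ are the line momenta. The field $\xi_{b3}$ creates charge $+1$ and $\xi_{3b}$ creates charge $-1$. Attaching the current to each charged line in turn gives a sum $S(t)$ with the signs and arguments of Eq. (11). Its terms are the unsubtracted integrals $I$, with the current on line 1.

When the current attaches to a vertex, the loops depend only on $p$ or only on $p'$, so these graphs contribute a constant to $G$. All other contributions vanish at $t=0$. Since $G(0)=0$, contribution (e) is $S(t)-S(0)$.

**Parametric form.** Following Ref. [13], we combine the two propagators next to the current with a parameter $\alpha$. This gives a sunset graph with total momentum $p_\alpha=p+\alpha q$ and a doubled first line of squared mass $\Delta_1$. With $w=\sum g_ik_i$, the numerator is

$$2a\cdot k_1\,(p\cdot w+\tfrac12\alpha g_1t)\,(p'\cdot w+\tfrac12\bar\alpha g_1t).$$

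Take the Schwinger parameters to be $\lambda/z_i$. The Gaussian integrals then have the measure

$$(4\pi)^{-d}\,d^2z\,(z_1z_2z_3)^{-\epsilon}\,d\lambda\,\lambda^{-2+2\epsilon}\,e^{-\lambda D}\,\frac\lambda{z_1}.$$

The momenta $k_i$ have mean $z_ip_\alpha$ and covariance $-g^{\mu\nu}(z_i\delta_{ij}-z_iz_j)/2\lambda$. The means of the two vertex factors are the two factors of $R$. The average of the numerator is therefore

$$2a\cdot p\;z_1\Big\{R-\frac{(M^2-t/2)(\overline{g^2}-\bar g^2)+e\,(2\bar gM^2+te/2)}{2\lambda}\Big\}=2a\cdot p\;z_1\Big(R-\frac W\lambda\Big).$$

We integrate over $\lambda$, include the standard factor $(\mu^2e^{\gamma_E-1}/4\pi)^\epsilon$ for each loop, and set $\mu=1$:

$$N^2I=\frac{1+O(\epsilon^2)}{2\epsilon}\int d\alpha\,d^2z\,(z_1z_2z_3)^{-\epsilon}D^{-2\epsilon}\big\{DW+(1-2\epsilon)R\big\}. \tag{B1}$$

**Separation of the poles.** The integral in Eq. (B1) is singular only at the edges $z_i=0$. With $\{i,j,k\}=\{1,2,3\}$, write

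$$(z_1z_2z_3)^{-\epsilon}D^{1-2\epsilon}=\sum_i\Delta_i^{1-2\epsilon}z_i^{-1+\epsilon}(z_jz_k)^{-\epsilon}\Big(\frac{z_iD}{\Delta_i}\Big)^{-2\epsilon}-p_\alpha^2\,(z_1z_2z_3)^{-\epsilon}D^{-2\epsilon}.$$

We call the terms obtained by replacing $(z_iD/\Delta_i)^{-2\epsilon}$ with 1 the *edge terms*. Since $\ln(z_iD/\Delta_i)=O(z_i)$, the difference is integrable, and it gives $-\int W\Lambda$ as $\epsilon\to0$.

The terms containing $R$ and $p_\alpha^2$ give $-\int(R-p_\alpha^2W)\ln D$, plus a piece independent of the $\sigma_i$. That piece cancels in the sum (11), by the second relation in Eq. (1). Everything except the edge terms thus yields $\bar S$.

**Edge terms.** These are Dirichlet integrals with exponents $\nu_i=\epsilon$ and $\nu_j=\nu_k=1-\epsilon$. Their normalisation is

$$\frac{\Gamma(\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-\epsilon)}=\frac{1+O(\epsilon^2)}{\epsilon(1-\epsilon)}.$$

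The normalised moments of $z_l$ and $z_lz_m$ are

$$\frac{\nu_l}{2-\epsilon}\qquad\text{and}\qquad\frac{\nu_l\nu_m+\delta_{lm}\nu_l}{(2-\epsilon)(3-\epsilon)}.$$

For edges 1 and 2, collect the terms of $S$ in which that line has mass $M_{23}$. Using Eq. (1), the summed averages are as follows.

| | $g_1^2$ | $g_1\bar g$ | $\bar g^2$ | $\overline{g^2}$ |
|---|---|---|---|---|
| edge 1 | $-\frac13$ | $-\frac13$ | $\frac{2(3-4\epsilon)}{3(3-\epsilon)}$ | $\frac{7-8\epsilon}{3(2-\epsilon)}$ |
| edge 2 | $-\frac53$ | $-\frac{4-5\epsilon}{3(2-\epsilon)}$ | $-\frac{2(3-4\epsilon)}{3(3-\epsilon)}$ | $-\frac{7-8\epsilon}{3(2-\epsilon)}$ |

At edge 1 the average of $W$ is $W_0+\epsilon W_1+O(\epsilon^2)$, with

$$W_0=-\tfrac34M^2+\tfrac18t,\qquad W_1=\tfrac58M^2-\tfrac7{48}t.$$

At edges 2 and 3 only $w_t$ survives the subtraction at $t=0$. The averages of $w_t$ at edges 1 and 2 add to $-\epsilon/[2(2-\epsilon)]$. At edge 3 the terms with $\sigma_3=M^2$ cancel under $1\leftrightarrow2$, and the neutral meson $n$ gives $3\epsilon(c_{2n}^2-c_{1n}^2)/[4(2-\epsilon)]$.

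The edge part of $N^2\{S(t)-S(0)\}$ is therefore

$$\frac{[x^{1-2\epsilon}](W_0+\epsilon W_1)}{\epsilon^2(1-\epsilon)}+\frac{t}{4\epsilon(1-\epsilon)(2-\epsilon)}\Big(M_{13}^{2-4\epsilon}-M_{23}^{2-4\epsilon}+\frac32\sum_n(c_{2n}^2-c_{1n}^2)M_n^{2-4\epsilon}\Big).$$

The pole of the second term vanishes by the third relation in Eq. (1). Its finite part is the term proportional to $Nt/4$ in Eq. (14). Since $[x]=0$, the first term equals

$$-\frac{2W_0}\epsilon[x\ln x]+2W_0[x\ln^2x]-2(W_0+W_1)[x\ln x]+O(\epsilon). \tag{B2}$$

Only simple poles have survived, so the $O(\epsilon^2)$ normalisation factors do not matter.

**Renormalisation.** Each $h_{ab}$ has the pole $t/12N\epsilon$. Also $L_i=L_i^r-\Gamma_i/2N\epsilon$, with $\Gamma_3=0$, $\Gamma_5=\frac38$ and $\Gamma_9=\frac14$ [1]. The coefficient of $H$ in Eqs. (8) and (9) thus has the pole

$$\frac1{N\epsilon}\Big(\frac t2-\frac{3M^2}2-\frac t4\Big)=\frac{2W_0}{N\epsilon}.$$

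It multiplies $H$, where $NH=[x\ln x]-\frac\epsilon2[x\ln^2x]+O(\epsilon^2)$. The product cancels the pole in Eq. (B2) and leaves

$$W_0[x\ln^2x]+\Big(\frac{M^2}4+\frac t{24}\Big)[x\ln x],$$

which is the first line of Eq. (14). The one remaining pole, $2t\delta L_3^r/N\epsilon$, comes from $A_{23}-A_{13}$ in Eq. (9) and is absorbed by $C$. This completes the derivation of Eq. (13).

## Appendix C: Evaluation for the $\pi^+$ and $K^0$

Differentiating Eq. (10) at $t=0$ gives

$$\bar I'(0)=-\int d^2z\,\Big\{w_t\Lambda-\frac{M^2w_M}{6z_1}\ln\frac{z_1D}{\sigma_1}+M^2\Big(\frac{w_M}6+\frac{\bar ge}2-w_t\Big)\ln D-\frac{M^4\bar g^2\,\bar z_1}{6z_1D}\Big\}. \tag{C1}$$

We have dropped a term independent of the $\sigma_i$, which cancels in $\bar S$.

**The pion.** Set $M_\pi=0$ and $M_\eta^2=\frac43M_K^2$, and work to first order in $\delta$. By Eq. (1), $c_{2n}^2-c_{1n}^2$ equals $\delta/2M_K^2$ for the $\eta$ and minus this for the $\pi^0$. The explicit terms of Eq. (14) then give $\frac\delta4(1-\ln\frac43)$ for $T'(0)$.

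In $\bar S'(0)$ only $w_t\Lambda$ survives. Label the lines of a channel $+,-,0$ by their charge under $a$. The difference of $4w_t$ between the two insertions of the current is

$$(g_+-g_-)^2(z_--z_+)+(g_+-g_-)(g_++g_--2g_0)\,z_0 .$$

Put $z_0=z$, $z_+=\bar zx$ and $z_-=\bar z\bar x$, so that $d^2z=\bar z\,dz\,dx$. For a massless third line,

$$\Lambda=-\frac{M_K^2}{\bar z}\Big(\frac{\ln\bar x}x+\frac{\ln x}{\bar x}\Big),\qquad\frac{\partial\Lambda}{\partial\sigma_+}=-\frac{\ln\bar x}{\bar zx}.$$

There are three contributions to $-4\bar S'(0)$.

1. The charged-pion channels give $-\delta\,\partial_{M_K^2}\!\int d^2z\,z\Lambda=-\delta\,\pi^2/6$.

2. The kaon mass difference in the $\pi^0$ channel, where $(g_+-g_-)^2=2$, gives $\delta\int_0^1dx\,(2x-1)\,x^{-1}\ln\bar x=\delta\,(\pi^2/6-2)$.

3. The $\pi^0$–$\eta$ mixing gives $(3\delta/2M_K^2)\int d^2z\,z\,(\Lambda_\eta-\Lambda_\pi)$.

For the last of these, let $y=\frac43x\bar x$. Then

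$$\frac{\Lambda_\eta-\Lambda_\pi}{\frac43M_K^2}=\frac1{y\bar z}\ln\Big(1+\frac{y\bar z}z\Big)+\frac1z\ln\Big(1+\frac z{y\bar z}\Big).$$

Integrating over $z$ with weight $z\bar z$ gives $-\ln y/[2(1-y)]$. The mixing contribution is therefore a standard two-loop vacuum integral [14]:

$$-\delta\int_0^1dx\,\frac{\ln y}{1-y}=\frac{3\delta}{\sqrt2}\,{\rm Cl}_2\big(\arccos\tfrac13\big)=2.1240\,\delta .$$

Adding these results gives Eq. (15).

**The neutral kaon.** We work in the isospin limit with $(1,2,3)=(d,s,u)$. Then $c_{a\pi^0}=(-1,0,1)/\sqrt2$ and $c_{a\eta}=(1,-2,1)/\sqrt6$. We use units $M_K=1$, with $M_\pi^2=0.0744$ and $M_\eta^2=(4-M_\pi^2)/3$.

Let $z$ be the parameter of a kaon line, and $\bar zx$, $\bar z\bar x$ those of the other two lines. Then $D=\bar z/z+(\sigma/x+\sigma'/\bar x)/\bar z$, and the $x$ integrals in Eq. (C1) give logarithms and dilogarithms. The remaining integral was evaluated by hand with an eight-point Gauss rule in $\sqrt z$, to an estimated accuracy of $0.01$.

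The $K\pi\pi$, $KKK$ and $K\pi\eta$ channels give

$$\bar S'(0)=0.343+0.710-0.417=0.636 .$$

The explicit terms of Eq. (14) add $-0.205+0.325\ln(M_K^2/\mu^2)$. At $\mu=770$ MeV this gives $T'(0)=0.144\,M_K^2$, the value used in Section 5.

The limit $M_\pi\to0$ tests the finite part. The soft-pion theorem requires the coefficient of $\ln M_\pi^2$ in the $K^0$ radius to have its one-loop form with $F_\pi$, whereas the first term of Eq. (13) contains $F_K$. Using the one-loop ratio $F_K/F_\pi$ [1] at $\mu=M_K$, we see that $T'(0)$ must contain $\ln M_\pi^2$ with coefficient $-\frac1{12}\ln\frac43=-0.0240$.

In Eqs. (14) and (C1) the $\ln^2M_\pi^2$ terms cancel. With $\rho=\bar z^2/z+\frac43$, the coefficient of the single logarithm is

$$-\frac1{32}+\frac1{24}\int_0^1\!dz\,z(5-9z)\ln\rho+\frac1{36}\int_0^1\!dz\,\frac{(1-3z)^2\,\bar z}\rho=-0.03125+0.00423+0.00305=-0.0240,$$

as required.
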